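\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Y}{\boldsymbol{Y}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\let\eps=\varepsilon

\title{Complex martingales to all orders\\ and the exact cost of oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isaev and McKay estimated the expected exponential of a complex martingale
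from its first two cumulants. Their relative error contains a factor $e^D$,
where $D$ is half the variance of the imaginary part. We extend their theorem
to any number $m$ of cumulants, and show that for general martingales such a
factor cannot be reduced.

For a function of independent random variables it can be reduced, and we find
by how much. Assuming bounds only on the mixed differences of order at most
$m$, as in the known theorem for real functions, we replace $e^D$ by
$e^D(1+\abs D/m)^{-m}$. The estimate is uniform in $m$, $D$ and the dimension,
and is optimal apart from the value of an absolute constant.
\end{abstract}

\section{Introduction}\label{S:intro}

The saddle-point method turns many counting problems into the estimation of
$\E e^{f(\X)}$, where $\X$ has many independent components and $f$ is complex.
For example, the number of graphs with degrees $d_1,\ldots,d_n$ is
\[
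  [z_1^{d_1}\cdots z_n^{d_n}]\prod_{1\le j<k\le n}(1+z_jz_k).
\]
In the Cauchy integral for this coefficient, the quadratic part of the
logarithm of the integrand supplies a gaussian law. The later terms, which are
imaginary in odd degrees, make up~$f$. Many such calculations can be found
in~\cite{IM,IMfactors}.

The cumulants of a bounded complex random variable $Z$ are defined by the
formal series $\log\E e^{zZ}=\sum_{r\ge1}\kappa_r(Z)z^r/r!$. Put
\[
  K_m(Z)=\sum_{r=1}^m\frac{\kappa_r(Z)}{r!},\qquad
  D_m(Z)=K_m(\Re Z)-\Re K_m(Z).
\]
Thus $e^{-D_m(Z)}$ is the value that $m$ cumulants predict for the ratio
$\abs{\E e^Z}/\E\abs{e^Z}$, and $D_2(Z)=\frac12\Var\Im Z$. The main theorem of
Isaev and McKay~\cite[Thm.~2.9]{IM} says that the last term $Z$ of a complex
martingale satisfies
\begin{equation}\label{old}
  \E e^Z=e^{K_2(Z)}\bigl(1+L\,e^{D_2(Z)}\bigr),
\end{equation}
with an explicit bound on $L$ in terms of the martingale steps. The case of
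real functions of independent variables is due to Catoni~\cite{Catoni}.

Later work reached higher orders, but only for independent variables. Suppose
that, for each $v\le m$, the mixed differences of $f$ of order $v$ that involve
any given coordinate sum to at most~$\alpha$. For real $f$, Isaev, McKay and
Zhang~\cite{IMZ} proved that
\[
  \E e^{f(\X)}=(1+\delta)^ne^{K_m(f(\X))},\qquad
  \abs\delta\le e^{(100\alpha)^{m+1}}-1 .
\]
This is false for complex~$f$. Isaev~\cite{Isaev} obtained the same conclusion
for complex $f$ by controlling averaged differences of \emph{every} order up
to~$n$, with exponentially growing weights. That leaves two questions. Does
\eqref{old} extend to higher orders for general martingales? And what is the
true size of the error for complex $f$ when only $m$ orders of differences are
controlled?

We answer both. The answer to the second is that, with $D=D_m(f(\X))$ and an
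absolute constant~$C$,
\begin{equation}\label{new}
  \E e^{f(\X)}=e^{K_m(f(\X))}
   \biggl(1+L\,\frac{e^{D}}{(1+\abs D/m)^m}\biggr),\qquad
  \abs L\le e^{n(C\alpha)^{m+1}}-1,
\end{equation}
and that the denominator is best possible. Already for $m=2$ this gains a
factor of order $(1+\Var\Im f(\X))^2$ over~\eqref{old}. For fixed $D\ge0$ the
multiplier of $L$ decreases to~1 as $m\to\infty$, in agreement with its absence
from~\cite{Isaev}. Unlike the papers just cited, we do not evaluate the
constant. Our result does not contain that of~\cite{Isaev}, whose hypotheses
are of a different kind.

\subsection{Summary of the paper}

Section~\ref{S:martin} proves the martingale theorem of arbitrary order,
Theorem~\ref{T:martin}, and shows that no denominator like the one
in~\eqref{new} is available in that generality.
Section~\ref{S:indep} contains our main result, Theorem~\ref{T:main}. It is
stronger than~\eqref{new} and allows the coordinates to have unequal weights.
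The matching lower bound is Theorem~\ref{T:sharp}. In Section~\ref{S:gauss} we
use the weights to treat gaussian integrals without truncation. Two technical
lemmas are proved in the Appendix.

\section{Martingale estimates of arbitrary order}\label{S:martin}

Let $Z_0,\ldots,Z_n$ be a bounded complex martingale with respect to
$\calF_0\subseteq\cdots\subseteq\calF_n$, and write $\E_k$ for expectation given
$\calF_k$. Relations between random variables hold almost surely. Define the
normalized conditional cumulants $c_{k,r}$ by the formal identity
\[
  \log\E_k e^{zZ_n}=\sum_{r\ge1}c_{k,r}z^r .
\]
For example, $c_{k,1}=Z_k$ and $c_{k,2}=\frac12\E_k(Z_n-Z_k)^2$.

We follow the truncated series along the filtration, as was done for
independent variables in~\cite{IMZ}; see also the recursions for conditional
cumulants in~\cite{FGR,FM}. The other ingredient is the familiar device of
correcting an exponential so that it becomes an exact martingale~\cite{JS}.

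\begin{thm}\label{T:martin}
Let $m\ge1$. For $1\le k\le n$ and $1\le r\le m$, let $R_{k,r}$ be a bounded
$\calF_{k-1}$-measurable random variable with
$\abs{c_{k,r}-\E_{k-1}c_{k,r}}\le R_{k,r}$. Define
\[
  \tau_k=\sum 2^qR_{k,r_1}\cdots R_{k,r_q},
\]
where the sum is over all sequences $r_1,\ldots,r_q$ in $\{1,\ldots,m\}$ such
that
\begin{equation}\label{passage}
  r_1+\cdots+r_{q-1}\le m<r_1+\cdots+r_q .
\end{equation}
Then there is a random variable $\varTheta$, real if the martingale is real,
such that
\[
  \E_0e^{Z_n+\varTheta}=e^{c_{0,1}+\cdots+c_{0,m}}
  \quad\text{and}\quad\abs\varTheta\le\tau_1+\cdots+\tau_n .
\]
Consequently,
\[
  \bigl|\E_0e^{Z_n}-e^{c_{0,1}+\cdots+c_{0,m}}\bigr|
  \le\E_0\bigl(\abs{e^{Z_n}}\,(e^{\tau_1+\cdots+\tau_n}-1)\bigr).
\]
\end{thm}

\begin{proof}
Put $u_k(z)=\sum_{r\le m}c_{k,r}z^r$, so that $u_n(1)=Z_n$. It is enough to
find $\calF_k$-measurable $\theta_k$ with
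\begin{equation}\label{step}
  \E_{k-1}e^{u_k(1)+\theta_k}=e^{u_{k-1}(1)},\qquad\abs{\theta_k}\le\tau_k .
\end{equation}
Indeed, $\exp(u_k(1)+\theta_1+\cdots+\theta_k)$ is then a martingale and we can
take $\varTheta=\sum_k\theta_k$.

Fix $k$ and let
\[
  A(z)=u_k(z)-\E_{k-1}u_k(z),\qquad b(z)=\sum_{r\le m}R_{k,r}z^r,\qquad
  \sum_r\psi_rz^r=\log\E_{k-1}e^{A(z)}.
\]
Modulo $z^{m+1}$ we have
$\E_{k-1}e^{u_k(z)}\equiv\E_{k-1}e^{zZ_n}\equiv e^{u_{k-1}(z)}$, and so
\begin{equation}\label{recur}
  u_{k-1}(1)=\E_{k-1}u_k(1)+\sum_{r\le m}\psi_r .
\end{equation}
Since $\E_{k-1}A(z)=0$, the series $\sum_r\abs{\psi_r}z^r$ is dominated
coefficientwise by
\[
  -\log\bigl(2+b(z)-e^{b(z)}\bigr)=\sum_{q\ge2}\gamma_qb(z)^q,
\]
where $\gamma_q\ge0$ and $\sum_q\gamma_q=-\log(3-e)<2$.

On the $\calF_{k-1}$-measurable event $\{b(1)\le1\}$ all these series converge
absolutely at $z=1$. There we take $\theta_k=-\sum_{r>m}\psi_r$, which
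satisfies the equation in~\eqref{step} by~\eqref{recur}. A sequence with sum
greater than $m$ has exactly one initial segment satisfying~\eqref{passage},
and that segment has length at least~2. Summing over each later entry costs a
factor $b(1)\le1$. Hence $\abs{\theta_k}\le\sum_q\gamma_q\tau_k/4\le\tau_k$.

On the event $\{b(1)>1\}$ take
$\theta_k=u_{k-1}(1)-u_k(1)=\sum_{r\le m}\psi_r-A(1)$, for which the equation is
trivial. Let $G$ be the sum of $2^qR_{k,r_1}\cdots R_{k,r_q}$ over all
sequences with sum at most $m$, including the empty one. Then
$\abs{\theta_k}\le G$. Appending one entry to these sequences in all possible
ways gives $2b(1)G=G-1+\tau_k$, so $G\le\tau_k$.
\end{proof}

\begin{remark}
One admissible choice of $R_{k,r}$ is the conditional diameter of $c_{k,r}$
given $\calF_{k-1}$ \cite[Lemma~2.4(d)]{IM}. For $m=2$, writing $R_k=R_{k,1}$
and $Q_k=2R_{k,2}$,
\[
  \tau_k=8R_k^3+4R_kQ_k+4R_k^2Q_k+Q_k^2\le8R_k^3+4R_kQ_k+2R_k^4+3Q_k^2 .
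\]
These are the four terms in \cite[Thm.~2.9]{IM}, with larger constants. That
theorem also bounds the fluctuations of the conditional variance of $\Re Z_n$.
We need this only if $\E_0\abs{e^{Z_n}}$ is to be estimated in its turn, by
applying Theorem~\ref{T:martin} to the real part.

For general $m$, if $R_{k,r}\le\rho^r$ for all $r\le m$ and $\rho\le\frac12$,
then $\tau_k\le\sum_{s=1}^m2\cdot3^{s-1}\cdot4\rho^{m+1}\le(4\rho)^{m+1}$.
\end{remark}

\begin{remark}\label{R:nodecay}
The error in Theorem~\ref{T:martin} need not decrease at all as the oscillation
grows. Fix $m\ge2$, $T>0$ and $0<\rho\le1$. Let $H$ be a sum of $n-1$
independent variables uniform on $\{\pm a\}$, where $(n-1)a^2=T$, and let $\xi$
be an independent uniform $(m+1)$-th root of unity. Put
\[
  Z_n=iH+\rho\,\xi\,e^{-iH/(m+1)}
\]
and reveal $\xi$ last. For $k<n$ the first $m$ conditional cumulants are those
of $iH$. As $n\to\infty$ we therefore have $K_m(Z_n)\to-T/2$, and we can take
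$\sum_k\tau_k=(n-1)(2a)^{m+1}+(2\rho)^{m+1}\to(2\rho)^{m+1}$. However,
$\E\abs{e^{Z_n}}\le e$ and
\[
  \E e^{Z_n}\to\sum_{l\ge0}\frac{\rho^{l(m+1)}}{(l(m+1))!}\,e^{-(l-1)^2T/2}
  \ge e^{-T/2}+\frac{\rho^{m+1}}{(m+1)!}.
\]
So, for every $T$, the bound is attained to within a factor depending only
on~$m$.
\end{remark}

\section{Independent random variables}\label{S:indep}

Let $\X=(X_1,\ldots,X_n)$ have independent components and take values in
$\varOmega=\varOmega_1\times\cdots\times\varOmega_n$. All functions on
$\varOmega$ are bounded and measurable, and are complex unless we say
otherwise. We abbreviate $\E F(\X)$ to $\E F$, and similarly for cumulants.

Let $\x^{j,y}$ be $\x$ with its $j$-th component replaced by $y$. For
$V\subseteq\{1,\ldots,n\}$ put
\[
  \nabla_{j,y}F(\x)=F(\x^{j,y})-F(\x),\qquad
  \varDelta_V(F)=\sup_{\x,\y\in\varOmega}
     \Bigl|\Bigl(\,\prod_{j\in V}\nabla_{j,y_j}\Bigr)F(\x)\Bigr| .
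\]
For $\abs V=1,2$ these are the parameters $\alpha_j$ and $\varDelta_{jk}$
of~\cite{IM}. Fix weights $w_1,\ldots,w_n\in(0,1]$, write
$w^V=\prod_{j\in V}w_j$, and define
\[
  N=\sum_{j=1}^nw_j^2,\qquad
  S_v(F)=\max_j\frac1{w_j}\sum_{V\ni j,\,\abs V=v}
        w^{V\setminus\{j\}}\varDelta_V(F),\qquad
  \norm F_m=\sum_{v=1}^mS_v(F).
\]
The hypothesis of~\cite{IMZ} is that $S_v(f)\le\alpha$ for $v\le m$, with unit
weights. It implies that $\norm f_m\le4\alpha$ when all the weights
are~$\frac12$.

\subsection{The main estimate}

\begin{thm}\label{T:main}
There is an absolute constant $C$ with the following property. Let $m\ge1$,
$\alpha>0$ and $\norm f_m\le\alpha$. Put $\eps=N(C\alpha)^{m+1}$ and
$D=D_m(f)$. Then
\begin{itemize}\itemsep=0pt
\item[(a)] $\abs{\kappa_r(f)}\le r!\,N(100\alpha)^r$ for $2\le r\le m$;
\item[(b)] $\bigl|\log\E\abs{e^f}-K_m(\Re f)\bigr|\le\eps$ and $D\ge-\eps$;
\item[(c)] there are complex numbers $\delta_1,\delta_2$ of modulus at most
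$\eps$ such that
\[
  \E e^f=e^{K_m(f)+\delta_1}+\frac{\delta_2}{(1+\abs D/m)^m}\,\E\abs{e^f}.
\]
\end{itemize}
\end{thm}

Part (a) and the first half of (b) are weighted versions of bounds
in~\cite{IMZ}; the substance is in~(c). We note two consequences before giving
the proof. The first includes~\eqref{new}.

\begin{cor}
In the notation of Theorem~\ref{T:main},
\[
  \bigl|e^{-K_m(f)}\E e^f-1\bigr|
  \le(e^{3\eps}-1)\,\frac{e^D}{(1+\abs D/m)^m}.
\]
\end{cor}
\begin{proof}
Call the last fraction $J$. By (b) we have $J\ge e^{D-\abs D}\ge e^{-2\eps}$.
By (b) and (c), the left side is at most
$e^\eps-1+\eps e^\eps J\le(e^\eps-1)(e^{2\eps}+e^\eps)J\le(e^{3\eps}-1)J$.
\end{proof}

\begin{cor}\label{C:char}
Let $m\ge2$, and let $f$ be real with $\norm f_m\le\alpha$ and $\Var f=1$.
There is an absolute constant $c>0$ such that, for real $t$ with
$\abs t\le c/(N\alpha^3)$,
\[
  \bigl|\E e^{itf}-e^{K_m(itf)}\bigr|
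  \le\frac{2N(C\alpha\abs t)^{m+1}}{(1+t^2/(8m))^m}.
\]
\end{cor}
\begin{proof}
The Efron--Stein inequality gives $N\alpha^2\ge1$, so $\alpha\abs t\le c$.
Also $N(\alpha\abs t)^3\le ct^2$. Apply the theorem to $itf$. For small $c$,
part (a) gives $D=\frac12t^2+O(ct^2)\ge\frac14t^2$, and $\eps\le D/2$. Thus
removing $\delta_1$ costs at most $\eps e^{-D/2}\le\eps(1+t^2/(8m))^{-m}$.
\end{proof}

The bound in Corollary~\ref{C:char} eventually decreases in $\abs t$, whereas
the bound given by~\eqref{old} increases. At low order, savings of this general
kind underlie the Berry--Esseen theorems of van Zwet~\cite{vanZwet} and
Friedrich~\cite{Friedrich}.

The plan of the proof is as follows. We run a Markov process that is reversible
for the measure tilted by $e^{\Re f}$, and approximate the evolution of
$e^{i\Im f}$ by a function $e^{u_t}$. The relative error committed at time $t$
is of order $\eps t^{m-1}$. Meanwhile the norm of $e^{u_t}$ falls at least as
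fast as $e^{-cDt}$ for $t\le1$. Integrating the product gives $\eps D^{-m}$.

From now on, the constants implied by $O(\,)$ are absolute, and
\[
  \eps_0=N(100\alpha)^{m+1}.
\]

\subsection{An approximate evolution}

Let $\Y$ be an independent copy of $\X$. Write $\nabla_j=\nabla_{j,Y_j}$, and
let $\E_{\Y}$ be expectation over $\Y$ alone. For any function $g$, define
\[
  \calL_gF=\sum_j\E_{\Y}\bigl(e^{\nabla_jg/2}\,\nabla_jF\bigr),\qquad
  \varPsi(F)=\sum_j\E_{\Y}\bigl(e^{\nabla_jF}-1-\nabla_jF\bigr).
\]
Directly from the definitions,
\begin{equation}\label{HJ}
  e^{-u}\calL_ge^u=\calL_0u+\varPsi(g/2+u)-\varPsi(g/2).
\end{equation}
Since $e^{g+\nabla_jg/2}$ is unchanged when $X_j$ and $Y_j$ are exchanged, we
also have
\begin{equation}\label{sym}
  \E\bigl(e^gG\,\calL_gF\bigr)
  =-\tfrac12\E\Bigl(e^g\sum_j\E_{\Y}
       \bigl(e^{\nabla_jg/2}\,\nabla_jF\,\nabla_jG\bigr)\Bigr).
\end{equation}
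Let $P_t=e^{t\calL_0}$. This is the product of the commuting operators
$e^{-t}I+(1-e^{-t})E_j$, where $E_j$ integrates out the $j$-th component. As
$\nabla_{j,y}E_j=0$,
\begin{equation}\label{Pt}
  S_v(P_tF)\le e^{-vt}S_v(F).
\end{equation}

Given $g$ and $h$, we solve $\partial_te^u=\calL_ge^u$ with $u_0=h$
approximately, by iteration. (Expansions were derived from equations of this
type by Brydges and Kennedy~\cite{BK}.) Let $u^0_t=0$ and, for $p\ge1$,
\[
  u^p_t=P_th+\int_0^tP_{t-s}
     \bigl(\varPsi(g/2+u^{p-1}_s)-\varPsi(g/2)\bigr)\,ds .
\]
These are continuously differentiable in $t$ in the supremum norm, and
by~\eqref{HJ},
\begin{equation}\label{flow}
  \partial_te^{u^p_t}=\calL_ge^{u^p_t}+\eta^p_te^{u^p_t},
  \quad\text{where }
  \eta^p_t=\varPsi(g/2+u^{p-1}_t)-\varPsi(g/2+u^p_t).
\end{equation}
Each iteration uses up one order of differences, so we stop at $p=m$. Define
\[
  \omega_k(t)=e^{-t/2}\min\{1,(mt)^k/k!\}.
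\]

\begin{lemma}\label{L:picard}
Suppose $\norm g_m,\norm h_m\le\alpha\le\frac1{100}$. Then, for $1\le p\le m$
and $t\ge0$,
\[
  \norm{u^p_t}_{m+1-p}\le2\alpha e^{-t/2},\qquad
  \norm{u^p_t-u^{p-1}_t}_{m+1-p}\le\alpha(26\alpha)^{p-1}\omega_{p-1}(t).
\]
Moreover $\sup\abs{\eta^m_t}\le\eps_0\,\omega_{m-1}(t)$, and if $m\ge2$ then
$S_1(\eta^{m-1}_t)\le(26\alpha)^me^{-t/2}$.
\end{lemma}

\begin{proof}
For a family $F=(F_t)$ and a positive function $\omega$, let
\[
  [F]_{k,\omega}=\sum_{v=1}^k\sup_{t>0}\frac{S_v(F_t)}{\omega(t)} .
\]
We have $\varPsi(F)=\sum_{q\ge2}B_q(F,\ldots,F)/q!$, where $B_q$ is the
multilinear map of Lemma~\ref{L:product}. Suppose that
$[a]_{k+1,1},[b]_{k+1,1}\le3\alpha$ for some $k\ge0$. Changing the arguments of
$B_q$ from $a_t$ to $b_t$ one at a time, we get from that lemma
\begin{align}
  \sum_{v=1}^k\frac1v\sup_{t>0}
     \frac{S_v(\varPsi(a_t)-\varPsi(b_t))}{\omega(t)}
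  &\le\sum_{q\ge2}\frac{q\,2^q(3\alpha)^{q-1}}{q!}\,[a-b]_{k+1,\omega}\notag\\
  &\le13\alpha\,[a-b]_{k+1,\omega},\label{lip}\\
  \sup\abs{\varPsi(a_t)-\varPsi(b_t)}&\le4N\alpha\,S_1(a_t-b_t).\label{lip0}
\end{align}
Also, for $1\le v\le m$ and $p\ge1$,
\begin{equation}\label{time}
  \int_0^te^{-v(t-s)}\omega_{p-1}(s)\,ds
  \le e^{-t/2}\min\Bigl\{\frac1{v-1/2},\frac{(mt)^p}{m\,p!}\Bigr\}
  \le\frac2v\,\omega_p(t).
\end{equation}

We claim that $[u^p-u^{p-1}]_{m+1-p,\,\omega_{p-1}}\le\alpha(26\alpha)^{p-1}$
for $1\le p\le m$. For $p=1$ this follows from~\eqref{Pt}. If it holds up to
$p$, then summing gives $[u^l]_{m+1-p,\,\omega_0}\le2\alpha$ for $l\le p$. So
\eqref{lip} and~\eqref{lip0} apply to $a=g/2+u^p$ and $b=g/2+u^{p-1}$, with
$k=m-p$. For $p<m$, \eqref{Pt}, \eqref{lip} and~\eqref{time} now give
\[
  [u^{p+1}-u^p]_{m-p,\,\omega_p}
  \le26\alpha\,[u^p-u^{p-1}]_{m+1-p,\,\omega_{p-1}} .
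\]
This proves the claim and the first two bounds. The bound on $\eta^m$ follows
from~\eqref{lip0}, and that on $\eta^{m-1}$ from~\eqref{lip} with $k=1$.
\end{proof}

\begin{lemma}\label{L:limit}
Theorem~\ref{T:main}(a) holds. Furthermore, if
$\norm g_m,\norm h_m\le\alpha\le\frac1{200}$, then $u^m_t$ converges uniformly
to a constant $u_*$ as $t\to\infty$, and
\begin{gather}
  \E e^{g+h}=e^{u_*}\E e^g
     -\int_0^\infty\E\bigl(e^{g+u^m_t}\eta^m_t\bigr)\,dt,\label{exact}\\
  \abs{u_*-K_m(g+h)+K_m(g)}\le2\eps_0.\label{ustar}
\end{gather}
\end{lemma}

\begin{proof}
Assume first that $\alpha\le\frac1{100}$. The operator $P_t$ preserves
expectations and $S_1(u^m_t)\to0$. So $u^m_t$ converges uniformly to
\[
  u_*=\E h+\int_0^\infty
     \E\bigl(\varPsi(g/2+u^{m-1}_s)-\varPsi(g/2)\bigr)\,ds,
\]
where the integrand has modulus at most $8N\alpha^2e^{-s/2}$ by~\eqref{lip0}.
By~\eqref{flow}, and \eqref{sym} with $G=1$,
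\begin{equation}\label{deriv}
  \frac d{dt}\E e^{g+u^m_t}=\E\bigl(e^{g+u^m_t}\eta^m_t\bigr),
\end{equation}
which gives~\eqref{exact}.

Now let $\alpha$ be arbitrary, and apply this to $zg,zh$ for complex $z$ with
$\abs z\le1/(100\alpha)$. The iterates are entire in $z$, so the limit $u_*(z)$
is holomorphic inside this disk, with $\abs{u_*(z)-z\E h}\le N$. By Cauchy's
inequality its $r$-th Taylor coefficient has modulus at most $N(100\alpha)^r$
for $r\ge2$.

The functions $u^m_t$ are bounded uniformly in $t$ and $z$. By
Lemma~\ref{L:picard}, the integral in~\eqref{exact} therefore vanishes to order
$m+1$ at $z=0$. As $u_*(0)=0$, the $r$-th coefficient of $u_*(z)$ is
$(\kappa_r(g+h)-\kappa_r(g))/r!$ for $r\le m$. Taking $g=0$ proves
Theorem~\ref{T:main}(a). When $\alpha\le\frac1{200}$, summing the coefficients
with $r>m$ proves~\eqref{ustar}.
\end{proof}

\subsection{Decay along the evolution}

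For real $g$ write $\av F_g=\E(e^gF)/\E e^g$ and
$\Var_gF=\av{\abs{F-\av F_g}^2}_g$. By~\eqref{sym}, $\calL_g$ is self-adjoint
for this measure. Given also a function $u$, put
\[
  \nu=g+2\Re u,\qquad\chi=e^{-u}\calL_ge^u,\qquad
  \varGamma(u)=\tfrac12\sum_j\E_{\Y}
     \bigl(e^{\nabla_jg/2}\abs{e^{\nabla_ju}-1}^2\bigr).
\]
Taking $F=e^u$ and $G=\overline{\phi e^u}$ in~\eqref{sym}, we find for every
$\phi$ that
\begin{equation}\label{test}
  -\av{\chi\bar\phi}_\nu=\av{\varGamma(u)\bar\phi}_\nu
   +\tfrac12\Bigl\langle\sum_j\E_{\Y}\Bigl(e^{\nabla_jg/2}(e^{\nabla_ju}-1)\,
      \overline{e^{\nabla_ju}\nabla_j\phi}\Bigr)\Bigr\rangle_\nu .
\end{equation}
The case $\phi=1$ shows that
\[
  \varLambda(u):=\av{\varGamma(u)}_\nu=-\av\chi_\nu\ge0 .
\]
This is the Rayleigh quotient of $-\calL_g$ at $e^u$, that is, the mean of the
normalized spectral measure of $e^u$. The key lemma says that the variance of
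this spectral measure is at least a constant times its mean.

\begin{lemma}\label{L:spread}
There is an absolute constant $\alpha_*\in(0,\frac1{200}]$ such that, if $g$ is
real, $\alpha\le\alpha_*$ and $\norm g_2,\norm u_2\le2\alpha$, then
\[
  S_1(\varGamma(u))=O(\alpha^2)\quad\text{and}\quad
  \Var_\nu\chi\ge\tfrac15\varLambda(u).
\]
\end{lemma}

\begin{proof}
Write $\varGamma=\varGamma(u)$ and
$\mathcal{I}=\av{\sum_j\E_{\Y}\abs{\nabla_ju}^2}_\nu$, so that
$\varLambda(u)=(\frac12+O(\alpha))\mathcal{I}$. Since $\norm\nu_2\le6\alpha$,
Lemma~\ref{L:gibbs} applies to $\nu$. In particular
$\Var_\nu u\le2\mathcal{I}$.

Let $a_j=\E_{\Y}\abs{\nabla_ju}$ and
$b_{jk}=\varDelta_{\{j,k\}}(g)+\varDelta_{\{j,k\}}(u)$, where $j=k$ is allowed.
Then $a_j\le2\alpha w_j$, the matrix $(b_{jk})$ is symmetric, and
$\sum_jb_{jk}w_j\le4\alpha w_k$. For $s,s',z,z'$ of modulus at most~1, with
$s,s'$ real,
\begin{equation}\label{elem}
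  e^{s/2}\abs{e^z-1}^2-e^{s'/2}\abs{e^{z'}-1}^2
  =O\bigl((\abs z+\abs{z'})(\abs{s-s'}+\abs{z-z'})\bigr).
\end{equation}
Hence, if $\x,\x'$ differ only in component $k$,
\[
  \abs{\varGamma(\x)-\varGamma(\x')}
  =O(1)\sum_jb_{jk}\bigl(a_j(\x)+a_j(\x')\bigr).
\]
This gives $S_1(\varGamma)=O(\alpha^2)$. By the Cauchy--Schwarz inequality, it
also gives
\[
  \abs{\varGamma(\x)-\varGamma(\x')}^2
  =O(\alpha)\sum_j\frac{w_kb_{jk}}{w_j}\bigl(a_j(\x)^2+a_j(\x')^2\bigr).
\]
Let $\x$ have the law tilted by $e^\nu$, and let $\x'=\x^{k,Y_k}$. The law of
$\x'$ has density at most $e^{6\alpha}$ with respect to that of~$\x$. Taking
expectations and summing over $k$, we obtain from Lemma~\ref{L:gibbs}(a) that
\[
  \Var_\nu\varGamma=O(\alpha^2)\sum_j\av{a_j^2}_\nu=O(\alpha^2)\,\mathcal{I}.
\]

Now put $\phi=u-\av u_\nu$ in~\eqref{test}. The first term on the right has
modulus at most $(\Var_\nu\varGamma\,\Var_\nu u)^{1/2}=O(\alpha)\mathcal{I}$,
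and the second is $(\frac12+O(\alpha))\mathcal{I}$. The left side has modulus
at most $(2\mathcal{I}\Var_\nu\chi)^{1/2}$. Therefore
$\Var_\nu\chi\ge(\frac18-O(\alpha))\mathcal{I}$, which is at least
$\frac15\varLambda(u)$ for small~$\alpha$.
\end{proof}

We deduce that a fixed proportion of the total cancellation has occurred by
time~1. The differentiation of the Rayleigh quotient below is the
log-convexity calculation of Agmon and Nirenberg~\cite{AN}.

\begin{lemma}\label{L:decay}
Let $g$ be real and $h$ purely imaginary, with
$\norm g_m,\norm h_m\le\alpha\le\alpha_*$. Define
\[
  \ell(t)=-\tfrac12\log\av{\abs{e^{u^m_t}}^2}_g,\qquad
  d=\lim_{t\to\infty}\ell(t)=-\Re u_* .
\]
Then $\ell(t)\ge-2\eps_0$ for $t\ge0$. If $m\ge2$ then, for an absolute
constant $C_0$,
\[
  \ell(t)\ge(d-C_0\eps_0)(1-e^{-t/5}).
\]
\end{lemma}

\begin{proof}
We have $\ell(0)=0$. By~\eqref{flow} and Lemma~\ref{L:picard},
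\begin{equation}\label{ellprime}
  \abs{\ell'(t)-\varLambda(u^m_t)}\le\sup\abs{\eta^m_t}\le\eps_0e^{-t/2},
\end{equation}
which gives the first claim.

Let $m\ge2$. We have no bound on the second differences of $u^m_t$, so we work
with $u=u^{m-1}_t$, which satisfies $\norm u_2\le2\alpha$. Its residual
$\eta=\eta^{m-1}_t$ may be large, but only the variance of $\eta$ will matter.
Put $U=e^u$ and
\[
  \lambda(t)=\varLambda(u)=-\av{\bar U\calL_gU}_g/\av{\abs U^2}_g .
\]
Since $\partial_tU=(\chi+\eta)U$, $\calL_g$ is self-adjoint and
$\av\chi_\nu=-\lambda$, we have
\[
  \lambda'=-2\Re\av{(\chi+\eta)(\bar\chi+\lambda)}_\nu
  \le-\Var_\nu\chi+\Var_\nu\eta .
\]
Lemmas~\ref{L:picard} and~\ref{L:gibbs}(a) give
$\Var_\nu\eta\le2N(26\alpha)^{2m}e^{-t}\le2\eps_0e^{-t}$. So, by
Lemma~\ref{L:spread}, $\lambda'\le-\frac15\lambda+2\eps_0e^{-t}$. Integrating,
and using $\lambda\ge0$,
\begin{equation}\label{tail}
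  \lambda(t)\ge\tfrac15\int_t^\infty\lambda(s)\,ds-2\eps_0 .
\end{equation}

To pass from $\varLambda(u^{m-1}_t)$ to $\varLambda(u^m_t)$, let
$\sigma=S_1(u^m_t-u^{m-1}_t)\le(26\alpha)^me^{-t/2}$. Changing the measure
alters the mean of $\varGamma(u^{m-1}_t)$ by $O(N\alpha^2\sigma)$, by
Lemmas~\ref{L:spread} and~\ref{L:gibbs}(b). Changing the function then costs
$O(N\alpha\sigma)$, by~\eqref{elem}. With~\eqref{ellprime}, this shows that
\[
  \ell'(t)=\lambda(t)+O(\eps_0e^{-t/2}).
\]
Substitution in~\eqref{tail} gives $\ell'(t)\ge\frac15(d-C_0\eps_0-\ell(t))$,
and the second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Part (a) was proved in Lemma~\ref{L:limit}. Put $g=\Re f$, $h=i\Im f$ and
$\varphi=\E e^f/\E e^g$. Then $\norm g_m,\norm h_m\le\alpha$ and
$\abs\varphi\le1$. We first show that, if $\eps_1=N(C_1\alpha)^{m+1}$ with a
large absolute constant $C_1$, then for some $u_*\in\mathbb{C}$,
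\begin{itemize}\itemsep=0pt
\item[(i)] $\abs{\log\E e^g-K_m(g)}\le\eps_1$ and $D\ge-\eps_1$;
\item[(ii)] $\abs{u_*-K_m(f)+K_m(g)}\le\eps_1$ and
  $\abs{\varphi-e^{u_*}}\le\eps_1e^{\eps_1}$;
\item[(iii)] if $D>\eps_1$, then $\abs{\varphi-e^{u_*}}\le\eps_1(1+D/m)^{-m}$.
\end{itemize}

Suppose that $\alpha\le\alpha_*$. Apply Lemma~\ref{L:limit} first to the pair
$(0,g)$ in place of $(g,h)$. All the functions are then real, and~\eqref{deriv}
shows that the derivative of $\log\E e^{u^m_t}$ has modulus at most
$\eps_0e^{-t/2}$. With~\eqref{ustar}, this gives
$\abs{\log\E e^g-K_m(g)}\le4\eps_0$.

Next let $u_*$ be the limit for the pair $(g,h)$. By~\eqref{ustar} we have
$\abs{d-D}\le2\eps_0$, so $D\ge-4\eps_0$ by Lemma~\ref{L:decay}. This
proves~(i). By~\eqref{exact} and the Cauchy--Schwarz inequality,
\begin{equation}\label{err}
  \abs{\varphi-e^{u_*}}\le\eps_0\int_0^\infty\omega_{m-1}(t)\,e^{-\ell(t)}\,dt .
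\end{equation}
This is at most $2\eps_0e^{2\eps_0}$, which with~\eqref{ustar} proves~(ii).

If $D>2(C_0+2)\eps_0$, then $m\ge2$, because $D_1(f)=0$. Lemma~\ref{L:decay}
then gives $\ell(t)\ge\frac1{12}D\min\{t,1\}$. So the integral in~\eqref{err}
is at most~2, and also at most
\[
  \int_0^\infty\frac{(mt)^{m-1}}{(m-1)!}\,e^{-Dt/12}\,dt+2e^{-D/12}
  \le3\Bigl(\frac{12m}D\Bigr)^m .
\]
It is therefore at most $3\cdot13^m(1+D/m)^{-m}$, which proves~(iii).

Suppose instead that $\alpha>\alpha_*$, and let $M=mN(\alpha/\alpha_*)^{m+1}$.
Part (a) gives $\abs{K_m(F)-\E F}\le M$ for $F=f,g$. Hence $\abs D\le2M$, and
(iii) is vacuous for large $C_1$. The first order estimate
\cite[Thm.~3.3(a)]{IM} states that
\[
  \abs{\E e^{F-\E F}-1}
  \le\exp\Bigl(\tfrac18\sum_j\varDelta_{\{j\}}(F)^2\Bigr)-1,
\]
and this is at most $e^M-1$ for $F=f,g$. Together with Jensen's inequality it
gives $0\le\log\E e^g-\E g\le M$. So (i) and (ii) hold with
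$u_*=\E f-\log\E e^g$, for which $\abs{e^{u_*}}\le1$.

Part (b) follows from (i). For (c), try $\delta_1=u_*+\log\E e^g-K_m(f)$, which
has modulus at most $2\eps_1$. Then
$\delta_2=(1+\abs D/m)^m(\varphi-e^{u_*})$. If $D>\eps_1$, (iii) gives
$\abs{\delta_2}\le\eps_1$. If $\abs D\le\eps_1\le1$, (ii) gives
$\abs{\delta_2}\le e^2\eps_1$.

In the remaining case, $\abs D\le\eps_1$ and $\eps_1>1$, we choose differently.
Take $\varphi'$ with $e^{-\eps_1}\le\abs{\varphi'}\le1$ and
$\abs{\varphi-\varphi'}\le e^{-\eps_1}$. Define $\delta_1$ by
$e^{K_m(f)+\delta_1}=\varphi'\E e^g$ and $\abs{\Im\delta_1}\le\pi$. Then
\[
  \abs{\Re\delta_1}=\bigl|\log\abs{\varphi'}+\log\E e^g-K_m(g)+D\bigr|
  \le3\eps_1,
\]
and $\abs{\delta_2}\le e^{\abs D-\eps_1}\le1$. In all cases
$\abs{\delta_1},\abs{\delta_2}\le9\eps_1$, so we can take $C=3C_1$.\qed

\subsection{Optimality}

The next theorem shows that the second term of Theorem~\ref{T:main}(c) cannot
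be made smaller, even with unit weights and the best choice of~$\delta_1$. The
example has the same shape as that in \cite[Remark~3.5]{IM}.

\begin{thm}\label{T:sharp}
For every $C'>0$ there is $A>0$ with the following property. Let $m\ge2$ and
$0<\alpha\le1/A$, and let $n\ge Am/\alpha^2$ be even. Let $\X$ be uniform on
$\{\pm1\}^n$, with unit weights. Then there is a function $f$ with
$\norm f_m\le\alpha$ and $\frac1{64}n\alpha^2\le D\le\frac1{16}n\alpha^2$, where
$D=D_m(f)$, such that
\[
  \bigl|\E e^f-e^{K_m(f)+\delta_1}\bigr|
  \ge\frac{n(\alpha/A)^{m+1}}{(1+D/m)^m}\,\E\abs{e^f}
\]
whenever $\abs{\delta_1}\le n(C'\alpha)^{m+1}$.
\end{thm}

\begin{proof}
We take $A$ as large as necessary. Let $a=\alpha/4$ and $T=na^2\ge Am/16$. Put
\[
  H=a\sum_jX_j,\qquad\rho=\frac{(m-1)!}{2(2an)^{m-1}},\qquad
  f=iH+\rho e^{-iH}.
\]
Since $\varDelta_V(e^{-iH})\le(2a)^{\abs V}$ and $2an\ge2m$,
\[
  \norm f_m\le2a+2a\rho\sum_{r=0}^{m-1}\frac{(2an)^r}{r!}\le4a=\alpha .
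\]
From $2an=8T/\alpha$ and $n\alpha^2=16T$ we get
\begin{equation}\label{rho}
  \rho=e^{O(m)}\,n\alpha^{m+1}(m/T)^m,\qquad
  \rho\le\alpha^{m-1}\le\tfrac14e^{-m}.
\end{equation}
For complex $z$,
\[
  \E e^{zf}=\sum_{k\ge0}\frac{(z\rho)^k}{k!}\cos^n((z-k)a).
\]
As $n$ is even, $\E e^f\ge\cos^na+\rho$.

For $\abs z\le(m/T)^{1/2}\le1$ we have
\[
  \Bigl|\frac{\cos((z-k)a)}{\cos za}\Bigr|^n
  =\abs{\cos ka+\sin ka\tan za}^n\le(1+\abs{\tan za}^2)^{n/2}\le e^m .
\]
On that disk, $\E e^{zf}/\cos^nza$ is therefore within $2\rho e^m\le\frac12$
of~1, and its logarithm has modulus at most $4\rho e^m$. By Cauchy's inequality
and~\eqref{rho},
\[
  \abs{K_m(f)-K_m(iH)}\le4m\rho e^m(T/m)^{m/2}\le e^{O(m)}n\alpha^{m+1}.
\]
Also $\abs{K_m(iH)-n\log\cos a}\le2na^{m+1}$, since $\abs{\log\cos z}\le1$ on
the unit disk. Hence
\[
  K_m(f)+\delta_1=n\log\cos a+\zeta,\qquad
  \abs\zeta\le n(C''\alpha)^{m+1}\le T/8,
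\]
where $C''$ depends only on $C'$.

We have $n\log\cos a=-(\frac12+O(\alpha^2))T$. Theorem~\ref{T:main}(b) and
$\abs{\Re f}\le\rho$ give $K_m(\Re f)=O(\alpha T)$. Taking $\delta_1=0$ above,
we see that $T/4\le D\le T$. Finally, since $\cos^na\le e^{-T/2}$,
\[
  \bigl|e^{K_m(f)+\delta_1}-\cos^na\bigr|
  \le n(C''\alpha)^{m+1}e^{-T/4}\le\rho/2,
\]
where the last step uses~\eqref{rho} and the fact that $T/m$ is large. So
$\abs{\E e^f-e^{K_m(f)+\delta_1}}\ge\rho/2$. The theorem follows
from~\eqref{rho}, $T\le4D$ and $\E\abs{e^f}\le2$.
\end{proof}

\begin{remark}
Theorem~\ref{T:sharp} concerns large $D/m$. When $\abs D=O(m)$ the denominator
is $e^{O(m)}$, so it affects only the constant~$C$. For fixed $m$ the order
$n\alpha^{m+1}$ is correct in that range too. If $f$ is $\alpha/2$ times a sum
of $n$ independent uniform $(m+1)$-th roots of unity, then
$\norm f_m\le\alpha$, $K_m(f)=0$ and $\E e^f\ge1+n(\alpha/2)^{m+1}/(m+1)!$,
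while $D=O(n\alpha^2)$ for small~$\alpha$.
\end{remark}

\section{Gaussian measures}\label{S:gauss}

A standard gaussian truncated to $[-\rho,\rho]^n$ has independent components,
and $\varDelta_V(f)$ is at most $(2\rho)^{\abs V}$ times the supremum of the
modulus of the corresponding mixed derivative. So Theorem~\ref{T:main} applies
to it directly. When the derivatives are bounded on all of $\mathbb{R}^n$, the
weights let us avoid both the truncation and the powers of~$\rho$.

\begin{thm}
Let $\X$ be a standard gaussian vector in $\mathbb{R}^n$. Suppose that
$f:\mathbb{R}^n\to\mathbb{C}$ is $m$ times continuously differentiable, with
\[
  \sum_{r=0}^{m-1}\frac1{r!}\max_j\sum_{k_1,\ldots,k_r=1}^n
  \sup\abs{\partial_j\partial_{k_1}\cdots\partial_{k_r}f}\le\alpha .
\]
Then parts (b) and (c) of Theorem~\ref{T:main} hold with
$\eps=n(4C\alpha)^{m+1}$.
\end{thm}

\begin{proof}
Replace each $X_j$ by $M^{-1/2}$ times a sum of $M$ independent uniform signs,
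and give each sign the weight $w=\frac12M^{-1/2}$. Then $N=n/4$. A mixed
difference in $r+1$ of the signs is at most $(2M^{-1/2})^{r+1}$ times the
supremum of the modulus of the corresponding derivative. Since
\[
  w^{r-1}(2M^{-1/2})^{r+1}M^r=4,
\]
the resulting function of $nM$ signs has $\norm\cdot_m\le4\alpha$. Apply
Theorem~\ref{T:main} and let $M\to\infty$. The function $f$ is Lipschitz and
the normalized sums are uniformly subgaussian. So $\E e^f$, $\E\abs{e^f}$ and
the cumulants of $f$ and $\Re f$ converge to their gaussian values, by the
central limit theorem. Now pass to a subsequence along which $\delta_1$ and
$\delta_2$ converge.
\end{proof}

\section{Appendix}

We use the notation of Section~\ref{S:indep}.

\begin{lemma}\label{L:product}
For $q\ge2$ let $B_q(F_1,\ldots,F_q)=\sum_j\E_{\Y}\prod_{l=1}^q\nabla_jF_l$. Put
$\hat S_s=S_s+S_{s+1}$ for $s\ge0$, where $S_0=0$. Then
$\sup\abs{B_q(F_1,\ldots,F_q)}\le N\prod_lS_1(F_l)$ and, for $v\ge1$,
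\[
  S_v(B_q(F_1,\ldots,F_q))
  \le v\sum_{s_1+\cdots+s_q=v}\;\prod_{l=1}^q\hat S_{s_l}(F_l).
\]
\end{lemma}

\begin{proof}
The first bound holds because $w_j^q\le w_j^2$. For the second, iterate the
rule
\[
  \nabla_{k,y}(FG)(\x)=\nabla_{k,y}F(\x)\,G(\x^{k,y})+F(\x)\,\nabla_{k,y}G(\x)
\]
and note that $\nabla_{j,y'}\nabla_{j,y}=-\nabla_{j,y'}$. This gives
\[
  \varDelta_V(B_q(F_1,\ldots,F_q))
  \le\sum_j\;\sum_{V_1\sqcup\cdots\sqcup V_q=V}\;
     \prod_l\varDelta_{V_l\cup\{j\}}(F_l),
\]
where the parts may be empty. Fix $k$, multiply by $w^{V\setminus\{k\}}$, and
sum over the $v$-sets $V$ containing~$k$. Group the terms by the sizes
$s_l=\abs{V_l}$ and by which part contains~$k$. Separating the cases $j\in W$
and $j\notin W$, we have
\begin{align*}
  \sum_{\abs W=s}w^W\varDelta_{W\cup\{j\}}(F)&\le w_j\hat S_s(F),\\
  \sum_jw_j\sum_{W\ni k,\,\abs W=s}w^{W\setminus\{k\}}
     \varDelta_{W\cup\{j\}}(F)&\le s\,w_k\hat S_s(F).
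\end{align*}
Use the first inequality for the $q-1$ parts that avoid $k$, then
$w_j^{q-1}\le w_j$, and then the second inequality for the remaining part.
Summing over the choice of that part gives the factor $s_1+\cdots+s_q=v$.
\end{proof}

The last lemma is a weighted form of Dobrushin's contraction
argument~\cite{Dobrushin} and of the Poincar\'e inequality that follows from
it~\cite{Wu}.

\begin{lemma}\label{L:gibbs}
Let $g$ be real with $\norm g_2\le\frac14$. Then, for every function $F$,
\begin{itemize}\itemsep=0pt
\item[(a)] $\Var_gF\le2\av{\sum_j\E_{\Y}\abs{\nabla_jF}^2}_g\le2N S_1(F)^2$;
\item[(b)] $\abs{\av F_{g'}-\av F_g}\le2N S_1(g'-g)\,S_1(F)$ for all real $g'$
  with $S_1(g')\le\frac14$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_j=e^{\nabla_jg/2}\in[\frac34,2]$, and let $F'=F+\delta\calL_gF$ where
$0<\delta\le1/(2n)$. If $\x,\x'$ differ only in component $k$, then
\begin{align*}
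  F'(\x)-F'(\x')
  &=\Bigl(1-\delta\sum_j\E_{\Y}c_j(\x)\Bigr)\bigl(F(\x)-F(\x')\bigr)\\
  &\quad+\delta\sum_{j\ne k}\E_{\Y}\Bigl(c_j(\x)
        \bigl(F(\x^{j,Y_j})-F((\x')^{j,Y_j})\bigr)\Bigr)\\
  &\quad+\delta\sum_j\E_{\Y}\Bigl(\bigl(c_j(\x)-c_j(\x')\bigr)
        \nabla_jF(\x')\Bigr).
\end{align*}
The first two terms together have modulus at most $(1-\frac34\delta)w_kS_1(F)$.
Since $\abs{c_j(\x)-c_j(\x')}\le\varDelta_{\{j,k\}}(g)$, the third has modulus
at most $\delta\norm g_2w_kS_1(F)$. So $S_1(F')\le(1-\delta/2)S_1(F)$.
Iterating and letting $\delta\to0$,
\[
  S_1(e^{t\calL_gF})\le e^{-t/2}S_1(F),
\]
where $e^{t\calL_gF}$ denotes the image $e^{t\calL_g}F$ of $F$ under the
semigroup.

We may assume that $\av F_g=0$. Then $e^{t\calL_g}F$ also has mean zero, so its
modulus is at most $nS_1(F)e^{-t/2}$. The spectral measure of $F$ for the
bounded self-adjoint operator $-\calL_g$ is therefore supported in
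$[\frac12,\infty)$. Thus $\Var_gF\le-2\av{\bar F\calL_gF}_g$, and (a) follows
from~\eqref{sym}.

For (b), let $\phi=\int_0^\infty e^{t\calL_g}F\,dt$. Then $-\calL_g\phi=F$ and
$S_1(\phi)\le2S_1(F)$. Since $\av{\calL_{g'}\phi}_{g'}=0$,
\[
  \abs{\av F_{g'}}=\bigl|\av{(\calL_{g'}-\calL_g)\phi}_{g'}\bigr|
  \le\sum_jw_j^2\,S_1(g'-g)\,S_1(\phi).\qedhere
\]
\end{proof}

\end{document}
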